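\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\tmix}{t_{\mathrm{mix}}}

\title{Sharp Relaxation Time of the Bipartite Hardcore Model\\ up to and at the Uniqueness Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the hardcore model on $n$-vertex bipartite graphs whose degrees are bounded by a fixed $\Delta\ge3$ on one side and are arbitrary on the other. At fugacity $(1-\delta)\lambda_c(\Delta)$, with $\delta=0$ allowed, we show that the Glauber dynamics has relaxation time $O(n\min\{1/\delta,\sqrt n\})$. Both terms of the minimum are optimal. The mixing time from the worst initial state exceeds this bound by at most a factor $O(\log^2 n)$, and a one-sided chain gives a sampler that loses only one logarithm.

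Earlier bounds under a one-sided degree condition were exponential in $1/\delta$ and did not reach the threshold. At the threshold, the best bound with both sides of bounded degree was $\widetilde O(n^{2+1/(\Delta-2)})$. Our bound $\widetilde O(n^{3/2})$ matches the known lower bound up to logarithmic factors.

The proof localizes on one side of the graph. Its main ingredient is a potential function that uses the integrality of the degrees and gives the total influence with the exact leading constant.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The complexity of approximately counting the independent sets of a bipartite graph (\#BIS) is a long-standing open question~\cite{DGGJ04}. The weighted form of the problem is the \emph{hardcore model}. For a graph $G$ and a fugacity $\lambda>0$, this is the distribution $\mu$ on independent sets with $\mu(S)\propto\lambda^{|S|}$. On graphs of maximum degree $\Delta\ge3$, sampling from $\mu$ is tractable below the \emph{uniqueness threshold}
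\[
\lambda_c=\lambda_c(\Delta):=\frac{(\Delta-1)^{\Delta-1}}{(\Delta-2)^{\Delta}}
\]
by the work of Weitz~\cite{Wei06}. Above the threshold, the counting problem on bipartite graphs is \#BIS-hard~\cite{CGG16}.

On a bipartite graph $G=((L,R),E)$ it is enough to bound the degrees on $L$. Liu and Lu~\cite{LL15} found this for $\lambda=1$ and $\Delta\le5$, and Chen, Liu and Yin~\cite{CLY23} extended it to every $\lambda\le(1-\delta)\lambda_c$ with $\delta>0$. For fixed $\Delta$ and $\lambda$ bounded away from zero, they gave a sampler with running time $n(\log n)^{O(1/\delta)}$, and they bounded the relaxation and mixing times of the Glauber dynamics by $n^2(\log n)^{O(1/\delta)}$ and $n^3(\log n)^{O(1/\delta)}$. Feng and Yang~\cite{FY25} obtained $\e^{O(1/\delta)}n^2\operatorname{polylog}n$ steps from one particular initial state.

All of these bounds grow exponentially in $1/\delta$, and none applies at $\delta=0$. Even when both sides have bounded degree, the behavior at the threshold was undetermined. Ju, Liu and Yin~\cite{JLY26} place the worst-case mixing time there between $\Omega(n^{3/2})$ and $\widetilde O(n^{2+1/(\Delta-2)})$, and their lower bound is attained on bipartite graphs. This leaves the question of how fast the dynamics slows down as $\lambda$ approaches $\lambda_c$, and whether unbounded degrees on $R$ make it slower.

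\paragraph{The relaxation time up to and at the threshold:}
We show that the relaxation time is $O(n/\delta)$ below the threshold and $O(n^{3/2})$ at the threshold, whatever the degrees on $R$. Both bounds are attained on regular graphs, so unbounded degrees on $R$ do not change the worst case.

\paragraph{A sampler for the closed uniqueness regime:}
The Glauber dynamics for the marginal of $\mu$ on $L$ mixes within one logarithmic factor of these bounds. This gives a sampler with running time $O(n\log n/\delta)$ below the threshold and $O(n^{3/2}\log n)$ at it.

\paragraph{Mixing of the standard Glauber dynamics:}
From the worst initial state, the standard chain mixes within a factor $O(\log^2n)$ of our relaxation bound, and within $O(\log n)$ if the degrees on $R$ are also bounded. So the critical mixing exponent on bipartite graphs is $3/2$.

\section{Main results and technical overview}

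A step of the Glauber dynamics picks a uniformly random vertex and resamples it given all other vertices. We write $\trel$ for the inverse spectral gap and $\tmix(\eps)$ for the total variation mixing time from the worst initial state.

Fix $\Delta=d+1\ge3$ and $\lambda_{\min}>0$. Throughout, $G=((L,R),E)$ is a bipartite graph with $n\ge2$ vertices and degrees at most $\Delta$ on $L$, and
\begin{equation}\label{eq:setting}
\delta\in[0,1),\qquad \lambda_{\min}\le\lambda\le(1-\delta)\lambda_c(\Delta),\qquad K:=\min\{1/\delta,\sqrt n\}.
\end{equation}
The letters $C,c$ and the notation $O(\cdot)$ denote positive constants that depend only on $\Delta$ and $\lambda_{\min}$. They may change from line to line.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:setting}, and let $\Delta_R\ge1$ bound the degrees on $R$. The Glauber dynamics for $\mu$ satisfies
\[
\trel\le CnK\qquad\text{and}\qquad \tmix(1/4)\le CnK\log n\cdot\min\{\Delta_R,\log n\}.
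\]
\end{theorem}

\begin{theorem}\label{thm:sampler}
Assume \eqref{eq:setting}, and let $\eps\in(0,1)$. The Glauber dynamics for the marginal $\nu=\mu_L$ has mixing time $\tmix(\eps)\le CnK\log(n/\eps)$. One can sample from $\mu$ within total variation distance $\eps$ in time $O(nK\log(n/\eps))$.
\end{theorem}

Both theorems are proved in Section~\ref{sec:dynamics}.

\begin{remark}[optimality]
At $\lambda=\lambda_c$, Ju, Liu and Yin construct bipartite graphs of maximum degree $\Delta$ with $\tmix(1/4)=\Omega(n^{3/2})$ and with an influence eigenvalue of order $\sqrt n$~\cite[Theorems 1.4 and 6.15]{JLY26}. A linear test function turns the latter into $\trel=\Omega(n^{3/2})$.

At $\lambda=(1-\delta)\lambda_c$ with $\delta>0$, take $\Delta$-regular bipartite graphs of growing girth. The test function $|S\cap L|$ gives $\trel\ge\Var|S\cap L|$. The covariances within $L$ are nonnegative and converge to those of the unique Gibbs measure on the tree. At distance $j$ these are of order $\hat p^{\,j}$, where $\hat p$ is the fixpoint occupation probability and $1-d\hat p=O(\delta)$. Hence $\trel=\Omega(n/\delta)$.
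\end{remark}

\subsection{A covariance inequality for increasing functions}

We identify independent sets with vectors $\sigma\in\{0,1\}^{L\cup R}$, and write $M=\sum_{u\in L}\sigma_u$. For $f:\{0,1\}^L\to\mathbb R$, let $\nabla_uf$ be the value of $f$ with $\sigma_u=1$ minus its value with $\sigma_u=0$. Both main theorems follow from one inequality.

\begin{theorem}\label{thm:cov}
Assume \eqref{eq:setting}. Every increasing $f:\{0,1\}^L\to\mathbb R$ satisfies
\[
\Cov_\nu(f,M)\le CK\sum_{u\in L}\E_\nu[\nabla_uf].
\]
\end{theorem}

Replacing $\delta$ by the larger number $\log(\lambda_c/\lambda)$ only strengthens the three theorems. So from now on we assume
\[
\lambda=\e^{-\delta}\lambda_c,\qquad 0\le\delta\le\log(\lambda_c/\lambda_{\min}).
\]
In particular $K\ge c$.

\subsection{Total influence with the exact constant}

Let $H$ be an induced subgraph of $G$ and let $t\ge-\delta$. Consider the hardcore model on $H$ with fugacity $\e^t\lambda_c$ on the left and $\lambda$ on the right, and let $\nu_{H,t}$ be its marginal on the left. Thus $\nu=\nu_{G,-\delta}$. For a left vertex $u$ of $H$ define, under $\nu_{H,t}$,
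\[
m_u:=\E[\sigma_u],\qquad \chi_u:=\frac{\Cov(\sigma_u,M)}{1-m_u}.
\]

The localization below increases $t$, and the loss it incurs is $\exp\int\max_u\chi_u\,\mathrm dt$. A bound $\chi_u\le\theta/t$ therefore gives $K^\theta$ in Theorem~\ref{thm:cov}. We need $\theta=1$ with an integrable error, and this is the main difficulty. We begin with bounds in which constants do not matter.

\begin{lemma}\label{lem:crude}
If $-\delta\le t\le1$, then $\chi_u\le C/\max\{t,1/K\}$. If $t\ge1$, then $\chi_u\le1+Ct\e^{-t}$.
\end{lemma}

In the next two lemmas, $t_*\in(0,1)$ is a sufficiently small constant.

\begin{lemma}\label{lem:sharp}
If $0<t\le t_*$ and $\delta\le t$, then $\chi_u\le(1+Ct^{1/8})\,\Delta m_u/t$.
\end{lemma}

On the critical regular tree $m_u=1/\Delta$, so Lemma~\ref{lem:sharp} has the right constant there. In general $\Delta m_u$ can exceed $1$. We show that it does so substantially only where the graph differs from the regular tree, and that such places carry little influence.

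\begin{definition}\label{def:beta}
For $k\ge1$, let $\mathcal P_k(u;H)$ be the set of self-avoiding paths with $2k+3$ edges that start at $u$ and visit only vertices of degree $\Delta$ in $H$. The \emph{irregularity} of $u$ is
\[
\beta_k(u;H):=1-\frac{|\mathcal P_k(u;H)|}{\Delta d^{2k+2}}\in[0,1].
\]
Call a walk \emph{bad} if it revisits a vertex or meets a vertex of degree other than $\Delta$. Then $\beta_k(u;H)$ is the probability that the non-backtracking random walk from $u$ is bad within $2k+3$ steps.
\end{definition}

\begin{lemma}\label{lem:irregular}
Let $0<t\le t_*$, $\delta\le t$ and $1\le k\le t^{-1/8}$. For every left vertex $u$ of $H$, with sums over left vertices $w$ of $H$:
\begin{enumerate}
\item[(a)] $\Delta m_u\le1+Ck^{-1/2}+C\beta_k(u;H)$;
\item[(b)] $\sum_w\beta_k(w;H)\Cov(\sigma_u,\sigma_w)\le C(1-m_u)\,t^{-7/8}$;
\item[(c)] $\sum_{w\ne u}\big(\beta_k(u;H)-\beta_k(u;H-w)\big)_+\le Ck$.
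\end{enumerate}
\end{lemma}

Lemmas~\ref{lem:crude}, \ref{lem:sharp} and~\ref{lem:irregular} are proved in Sections~\ref{sec:crude}, \ref{sec:sharp} and~\ref{sec:irregular}.

\subsection{Localization on one side and proof of Theorem~\ref{thm:cov}}

We use the field localization of~\cite{CFYZ21,CE22} in the direction chosen in~\cite{CLY23}. We follow a covariance along it, in place of a variance or an entropy.

\begin{proof}[Proof of Theorem~\ref{thm:cov}]
Draw $\sigma\sim\nu$. Starting at time $-\delta$, reveal each unoccupied vertex of $L$ independently at rate $1$. Let $X_t$ be the set revealed by time $t$. Given the past and $X_t=X$, Bayes' rule shows that $\sigma$ has law $\nu_{G-X,t}$, extended by zero on $X$. So $X_t$ is a Markov process in which $w\notin X$ is added at rate $1-m_w$. Hence $\frac{\mathrm d}{\mathrm dt}\E F(t,X_t)=\E\,\mathcal AF(t,X_t)$, where
\[
\mathcal AF(t,X):=\partial_tF(t,X)+\sum_{w\notin X}(1-m_w)\big(F(t,X+w)-F(t,X)\big).
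\]
For $F=\E_{\nu_{G-X,t}}[g]$, the time derivative is $\sum_w\Cov(g,\sigma_w)$ and the jump at $w$ is $-\Cov(g,\sigma_w)/(1-m_w)$. Thus $\mathcal AF=0$.

Let $b_u(t,X):=\Cov_{\nu_{G-X,t}}(f,\sigma_u)$, which is nonnegative by the FKG inequality. Applying $\mathcal A$ to $\E[f\sigma_u]-\E[f]\E[\sigma_u]$ gives
\begin{equation}\label{eq:gen}
\mathcal Ab_u=-\sum_{w\notin X}b_w\,\frac{\Cov(\sigma_w,\sigma_u)}{1-m_w}.
\end{equation}
Therefore $\Lambda(t):=\E\sum_ub_u(t,X_t)$ satisfies
\begin{equation}\label{eq:Lambda}
\Lambda(-\delta)=\Cov_\nu(f,M),\qquad -\Lambda'(t)=\E\sum_wb_w\chi_w .
\end{equation}

\paragraph{Large and small times.}
Write $I:=\sum_u\E_\nu[\nabla_uf]$. Fix $X$, let $\tau$ be the indicator of $L\setminus X$, and let $u\notin X$. As $t\to\infty$ we have $\Pr[X_t=X]\to\nu(\tau)$ and
\[
\e^{t+\delta}b_u(t,X)\to\frac{\nu(\tau-u)}{\nu(\tau)}\nabla_uf(\tau).
\]
So $\lim_{t\to\infty}\e^{t+\delta}\Lambda(t)\le I$. By \eqref{eq:Lambda} and Lemma~\ref{lem:crude}, $\Lambda(1)\le CI$.

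Let $t_1:=1/K\ge\delta$, and let $t_0\le t_*^2$ be a constant chosen below. If $t_1\ge t_0$, Lemma~\ref{lem:crude} bounds $\chi_u$ by a constant on $[-\delta,1]$ and we are done. So assume $t_1<t_0$. The same lemma gives
\begin{equation}\label{eq:ends}
\Lambda(-\delta)\le C\Lambda(t_1)\qquad\text{and}\qquad\max_{t_0\le s\le1}\Lambda(s)\le C(t_0)\,I .
\end{equation}
It remains to show that $A:=\max_{t_1\le s\le1}s\Lambda(s)$ is $O(I)$.

\paragraph{The irregular vertices.}
Fix $t\in[t_1,t_0]$, put $k:=\lfloor t^{-1/16}\rfloor$, and define
\[
\Lambda_k(s):=\E\sum_{u\notin X_s}\beta_k(u;G-X_s)\,b_u(s,X_s)\le\Lambda(s).
\]
Lemma~\ref{lem:irregular} applies with this $k$ at all times $s\in[t,\sqrt t]$. By \eqref{eq:fkg} below, $(1-m_w)b_u(s,X+w)\le b_u(s,X)$. Together with part (c), this gives $\mathcal A(\beta_kb_u)\ge\beta_k\mathcal Ab_u-Ckb_u$. By \eqref{eq:gen} and part (b),
\[
-\Lambda_k'(s)\le C(s^{-7/8}+k)\Lambda(s)\le CAs^{-15/8}.
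\]
Integrating over $[t,\sqrt t]$ gives $\Lambda_k(t)\le At^{-1/2}+CAt^{-7/8}\le CAt^{-7/8}$.

\paragraph{Closing the estimate.}
By \eqref{eq:Lambda}, Lemma~\ref{lem:sharp} and Lemma~\ref{lem:irregular}(a),
\[
-t\Lambda'(t)\le(1+Ct^{1/32})\Lambda(t)+C\Lambda_k(t).
\]
Hence $-(t\Lambda(t))'\le CAt^{-31/32}$ on $[t_1,t_0]$, with $C$ independent of $t_0$. So $t\Lambda(t)\le t_0\Lambda(t_0)+CAt_0^{1/32}$ on this interval. Choose $t_0$ so that the last term is at most $A/2$. Then \eqref{eq:ends} gives $A\le CI$, and $\Lambda(-\delta)\le CA/t_1\le CKI$.
\end{proof}

\section{Related works and discussions}

\paragraph{The bipartite hardcore model.}
The potential $\psi_0$ of Section~\ref{sec:crude} is due to Liu and Lu~\cite{LL15}. Chen, Liu and Yin~\cite{CLY23} proved that it contracts throughout the uniqueness regime, even for fractional right degrees. We reprove this in a quantitative form that includes the threshold. The potential $\psi_1$ of Section~\ref{sec:sharp} requires integer degrees, and this is what makes the constant exact. Censoring was applied to this model by Chen and Feng~\cite{CF24}, who treat $\Delta_R=O(\Delta)$, and by Feng and Yang~\cite{FY25}.

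\paragraph{Mixing at the threshold.}
For general graphs of maximum degree $\Delta$, polynomial mixing at $\lambda_c$ was proved by Chen, Chen, Yin and Zhang~\cite{CCYZ24}. In their argument the constant in the influence bound becomes the exponent of the mixing time. The exponent was lowered by Chen and Jiang~\cite{CJ25} and by Ju, Liu and Yin~\cite{JLY26}, and polynomial mixing was extended to other two-spin systems in~\cite{CJMYZ26}. The idea of deducing an $O(\sqrt n)$ influence bound from the response to a finite field appears in~\cite{JLY26}. Section~\ref{sec:sqrt} gives a one-sided version.

\paragraph{What is not proved.}
Our mixing bound at the threshold exceeds the lower bound by $\log^2n$, or by $\log n$ for bounded $\Delta_R$, and we have not removed these factors. Our constants depend on $\Delta$, whereas the upper bounds of~\cite{JLY26} are uniform in the degree. The proof relies on monotonicity and does not cover non-bipartite graphs.

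\section{Organization of the paper}
Section~\ref{sec:prelim} recalls monotonicity and the tree recursion. Sections~\ref{sec:crude}--\ref{sec:irregular} prove the three lemmas used above. Section~\ref{sec:dynamics} derives Theorems~\ref{thm:main} and~\ref{thm:sampler} from Theorem~\ref{thm:cov}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Monotonicity}
The weight of $\sigma$ under $\nu_{H,t}$ is proportional to $(\e^t\lambda_c)^{|\sigma|}(1+\lambda)^{F(\sigma)}$, where $F(\sigma)$ counts the right vertices with no occupied neighbor. Since $F$ is supermodular, the FKG inequality~\cite{FKG71} applies. Under every pinning, increasing functions have nonnegative covariance, and their conditional means are increasing in the pinned values. The law of total covariance then gives, for increasing $f$ and any pinning $\tau$ of a set $S\subseteq L$,
\begin{equation}\label{eq:fkg}
\Pr[\sigma_S=\tau]\cdot\Cov(f,\sigma_u\mid\sigma_S=\tau)\le\Cov(f,\sigma_u).
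\end{equation}
Pinning left vertices gives a measure of the same form on an induced subgraph. Under $\nu$, each left vertex takes each value with probability at least $c$, given all other left vertices.

Order the independent sets by $\sigma\preceq\sigma'$ if $\sigma_L\le\sigma'_L$ and $\sigma_R\ge\sigma'_R$. The Glauber dynamics is monotone for this order. We use the censoring inequality of Peres and Winkler.

\begin{lemma}[\cite{PW13}]\label{lem:censor}
Start from the maximal state and resample a fixed sequence of vertices. The resulting law is stochastically dominated by the law obtained from any subsequence. From the minimal state the domination is reversed.
\end{lemma}

\subsection{The recursion tree}
We use Weitz's recursion~\cite{Wei06}, with influences computed as in~\cite{CLV20}. The tree $T(H,u)$ has root $o=(H,u)$. If a vertex $y$ has neighbors $y_1,y_2,\dots$ in $H'$, listed in a fixed order, then the children of $(H',y)$ are the pairs
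\[
(H'-\{y,y_1,\dots,y_{i-1}\},\,y_i).
\]
The \emph{ratio} of $(H',y)$ is the odds that $y$ is occupied in $H'$. Branches of the tree are self-avoiding paths of $H$.

Let $u\in L$. We call the tree vertices of even depth \emph{nodes}, and the grandchildren of a node its \emph{successors}. A node $a$ carries a left vertex $u_a$ and has a ratio $x_a$. Put $\ell_a:=\log(1+x_a)$. If its children have ratios $r_i$, then telescoping the partition functions gives
\begin{equation}\label{eq:rec}
x_a=\e^t\lambda_c\prod_i\frac1{1+r_i},\qquad r_i=\lambda\e^{-y_i},\qquad y_i:=\sum_{b\text{ under child }i}\ell_b .
\end{equation}
A non-root node has at most $d$ children, and we put $r_i=0$ for the missing ones. For $t\le1$ all ratios $x_a$ lie in $[c,C]$. For a successor $b$ under child $i$, set
\[
p(a,b):=\frac{r_i}{1+r_i}\cdot\frac{x_b}{1+x_b},\qquad W(o):=1,\qquad W(b):=W(a)\,p(a,b).
\]
Differentiating \eqref{eq:rec} with respect to the logarithms of the left fugacities gives, for any $g:L\to\mathbb R$,
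\begin{equation}\label{eq:infl}
\sum_wg(w)\Cov(\sigma_u,\sigma_w)=m_u(1-m_u)\sum_aW(a)g(u_a).
\end{equation}
In particular $\chi_u=m_uN$, where $N:=\sum_aW(a)$.

The \emph{slack} of a function $\psi$ at a non-root node is
\[
s_\psi(a):=\psi(x_a)-\sum_bp(a,b)\psi(x_b).
\]
Slacks telescope:
\begin{equation}\label{eq:tele}
\sum_{a\ne o}W(a)s_\psi(a)=\sum_{b\text{ successor of }o}W(b)\psi(x_b).
\end{equation}
Through \eqref{eq:rec}, the quantities $x_a$, $p(a,b)$ and $s_\psi(a)$ are defined for arbitrary positive \emph{inputs} $x_b$, arranged in at most $d$ groups.

Finally, put $x_*:=1/(d-1)$, $z_*:=1+x_*=dx_*$ and $\ell_*:=\log z_*$. Then $\lambda_c=x_*z_*^d$. The map $x\mapsto\lambda_c(1+x)^{-d}$ fixes $x_*$ and has derivative $-1$ there.

\section{Contraction and total influence}\label{sec:crude}

In this section we prove Lemma~\ref{lem:crude}. Let $\psi_0(x):=(1+x)\log(1+x)/x\ge1$.

\begin{lemma}\label{lem:LL}
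For all inputs and all $t\ge-\delta$, we have $s_{\psi_0}(a)\ge c\min\{t+2\delta,1\}$. If $t\le1$, then also
\[
s_{\psi_0}(a)\ge c(x_a-x_*)^2+c\sum_{i=1}^d(r_i-x_*)^2 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:rec}, $\sum_bp(a,b)\psi_0(x_b)=\sum_iq(r_i)$, where $q(r):=\frac r{1+r}\log\frac\lambda r\le\lambda/\e$. If $\delta\ge2$, this sum is at most $d\lambda_c\e^{-3}\le8\e^{-3}<1/2$, and both claims follow. So let $\delta\le2$, and put $\kappa:=1-(d-1)\ell_*\in(0,0.31)$.

We have $\psi_0=\ell/(1-\e^{-\ell})$ with $\ell=\log(1+x)$. This is convex and increasing in $\ell$, so it is convex in $\log x$. Its tangent at $x_*$ gives
\[
\psi_0(x_a)\ge d\ell_*+\kappa\log\frac{x_a}{x_*}=(1+\kappa)d\ell_*+\kappa t-\kappa\sum_{i=1}^d\log(1+r_i).
\]
Consider $\Gamma(r):=q(r)+\kappa\log(1+r)$ on $[0,\lambda]$ as a function of $\log(1+r)$. Its first derivative is $\frac{\log(\lambda/r)}{1+r}-1+\kappa$, and its second derivative is at most $-1/r\le-1/\lambda_c$. The first derivative is nonnegative at $r=\e^{-\delta}x_*$ and nonpositive at $r=x_*$, so the maximizer $\hat r$ lies between these points.

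For $\delta=0$ the maximum is $(1+\kappa)\ell_*$. Its derivative in $\delta$ is $-\hat r/(1+\hat r)\le-\e^{-\delta}/d$. Hence
\[
\Gamma(r)\le(1+\kappa)\ell_*-\frac{1-\e^{-\delta}}d-c(r-\hat r)^2,
\]
and therefore
\[
s_{\psi_0}(a)\ge\kappa t+1-\e^{-\delta}+c\sum_i(r_i-\hat r)^2 .
\]
Since $1-\e^{-\delta}\ge0.43\,\delta$, the first three terms sum to at least $c(t+2\delta)$. The second claim follows from $|\hat r-x_*|\le x_*\delta$, from $|x_a-x_*|\le C(|t|+\sum_i|r_i-x_*|)$, and from $\max\{|t|,\delta\}\le t+2\delta$.
\end{proof}

For $\psi_0$, the right side of \eqref{eq:tele} is a sum of at most $\Delta$ terms $q(r_i)$. So for $-\delta\le t\le1$,
\begin{equation}\label{eq:N}
\sum_{a\ne o}W(a)s_{\psi_0}(a)\le C\qquad\text{and}\qquad N\le\frac C{t+2\delta}.
\end{equation}
Since the slack is nonnegative, we also have the following for $t\le1$.
\begin{equation}\label{eq:antichain}
\text{Every antichain of nodes in the subtree of a node $a$ has total weight at most }CW(a).
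\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:crude}]
Let $t\ge1$. Every node has $x_b\ge c\e^t$, so every nonzero $y_i$ is at least $\log(1+c\e^t)$. Hence $q(r_i)\le\lambda y_i\e^{-y_i}\le Ct\e^{-t}$. Lemma~\ref{lem:LL} and \eqref{eq:tele} give $N\le1+Ct\e^{-t}$.

For $t\le1$, the bound \eqref{eq:N} gives $\chi_u\le C/\max\{t,\delta\}$. It remains to show $\chi_u\le C\sqrt n$ when $\delta\le1/2$, which is Lemma~\ref{lem:sqrt} below.
\end{proof}

\subsection{The finite-size bound}\label{sec:sqrt}

Multiply all the numbers $\ell_b$ by $\e^\tau$ in \eqref{eq:rec}. Differentiation gives
\begin{equation}\label{eq:scale}
\frac{\mathrm d\log\ell_a}{\mathrm d\tau}=1-\frac{s_{\psi_0}(a)}{\psi_0(x_a)},
\end{equation}
where the right side is evaluated at the scaled inputs.

\begin{lemma}\label{lem:sqrt}
If $\delta\le1/2$ and $-\delta\le t\le1$, then $\chi_u\le C\sqrt n$.
\end{lemma}

\begin{proof}
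Let $|h|\le1$, and let $\ell_a'$ be the values in the same tree when the left fugacity is multiplied by $\e^h$. Put $\eps:=\max_{a\ne o}|\log(\ell'_a/\ell_a)|\le C$, and consider a node attaining the maximum.

By Lemma~\ref{lem:LL}, the derivative \eqref{eq:scale} is at most $1-c(r_1(\tau)-x_*)^2$. Here $r_1(\tau)=\lambda\exp(-y_1\e^\tau)$, or $r_1=0$ if the node has no child. We have $\log(\lambda/x_*)=d\ell_*-\delta\ge1/2$. So $|r_1(\tau)-x_*|\ge c\min\{1,|\tau-\tau_0|\}$ for some $\tau_0\in(-\infty,\infty]$. Thus scaling the inputs by $\e^{\pm\eps}$ moves $\log\ell_a$ by at most $\eps-c\eps^3$.

The recursion is increasing in each input, and the change of fugacity moves $\log\ell_a$ by at most $|h|$. Hence $\eps\le\eps-c\eps^3+|h|$, and so $\eps\le C|h|^{1/3}$. At the root, $\log(1+r_i)$ has derivative $-q(r_i)$ in $\tau$, which is bounded. Writing $m_u(h)$ for the perturbed marginal, we conclude that
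\[
|m_u(h)-m_u|\le C|h|^{1/3}\qquad\text{for every }u .
\]
Take $h=n^{-3/4}$ and $\bar M:=M-\E M$. Summing over $u$ and integrating in the field gives $\log\E\,\e^{\pm h\bar M}\le Cnh^{4/3}=C$. Since $\sinh(y)-y$ is increasing, the FKG inequality gives
\[
h\Cov(\sigma_u,M)\le\Cov(\sigma_u,\sinh(h\bar M))\le\frac12\sum_\pm\E[\e^{\pm h\bar M}]\,|m_u(\pm h)-m_u|\le Ch^{1/3}.
\]
Finally, $h^{-2/3}=\sqrt n$ and $1-m_u\ge c$.
\end{proof}

\section{The exact constant}\label{sec:sharp}

In this section we prove Lemma~\ref{lem:sharp}. Call a non-root node \emph{regular} if it has $d$ children, each with $d$ children. Define its \emph{deviation} by
\[
D(a):=\min\{1,\max_b|x_b-x_*|\}\ \text{ if $a$ is regular},\qquad D(a):=1\ \text{ otherwise}.
\]

\begin{lemma}\label{lem:D}
If $\delta\le t\le t_*$, then $\sum_{a\ne o}W(a)D(a)^2\le C$.
\end{lemma}

\begin{proof}
Let $S(a):=s_{\psi_0}(a)+\sum_bp(a,b)s_{\psi_0}(b)$. By \eqref{eq:N}, it suffices to show $D(a)^2\le CS(a)$. We may assume that $S(a)$ is smaller than a small constant.

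By Lemma~\ref{lem:LL}, all of $r_1,\dots,r_d$ are then close to $x_*$. So $a$ has $d$ children, and $p(a,b)\ge c$ for every successor $b$. Applying Lemma~\ref{lem:LL} at $b$ gives $(x_b-x_*)^2\le CS(a)$. Now $y_i=\log(\lambda/r_i)$ is close to $d\ell_*$, and it is a sum of terms close to $\ell_*$. So it has exactly $d$ terms, and $a$ is regular.
\end{proof}

We will use a second potential. Define
\[
\psi_1(x):=1+\min\{x,x_*\}.
\]
Lemma~\ref{lem:kink} below is tight on the critical regular tree. It remains tight when one right vertex loses a child, which is the change that the localization makes.

\begin{lemma}\label{lem:kink}
Let $t=\delta=0$ and $\theta_i:=\min\{1,z_*/(1+r_i)\}$. For all inputs,
\[
\sum_{b\text{ under child }i}p(a,b)\psi_1(x_b)\le x_*\theta_i\qquad\text{and}\qquad s_{\psi_1}(a)\ge0 .
\]
\end{lemma}

Increasing $t$ produces slack through the slope of the potential, and $\psi_1$ has no slope to the right of $x_*$. We therefore round its corner. For $\eta>0$, put $\rho:=\eta^3$ and
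\[
\Theta(h):=\int_0^{\max\{h,0\}}\min\{1,s/\rho\}\,\mathrm ds,\qquad\psi_2(x):=1+x-\Theta(x-x_*).
\]
The function $\psi_2$ is concave, nondecreasing and continuously differentiable. It satisfies
\begin{equation}\label{eq:psi2}
\psi_1\le\psi_2\le\psi_1+\rho/2,\qquad\psi_2'(x)\ge1-|x-x_*|/\rho .
\end{equation}

\begin{lemma}\label{lem:smooth}
Let $t=\delta=0$, and let $\eta$ be at most a small constant. For all inputs, $s_{\psi_2}(a)\ge-C\eta D(a)^2$.
\end{lemma}

These two lemmas are proved in Sections~\ref{sec:kink} and~\ref{sec:smooth}.

\begin{proof}[Proof of Lemma~\ref{lem:sharp}]
Take $\eta=t^{1/8}$. Fix a non-root node $a$ and write $D=D(a)$. Let $x^0$, $p^0$ and $s^0$ be computed from the same inputs with $t=\delta=0$. Then $x_a\ge\e^tx^0$, $p\le p^0$ and $|x^0-x_*|\le CD$. By \eqref{eq:psi2} and Lemma~\ref{lem:smooth},
\[
s_{\psi_2}(a)\ge s^0_{\psi_2}(a)+\psi_2(\e^tx^0)-\psi_2(x^0)\ge-C\eta D^2+x_*t-\frac{Ct(D+t)}\rho .
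\]
We have $tD/\rho\le\eta D^2+t^2/\eta^7=\eta D^2+\eta t$ and $t^2/\rho\le\eta t$. Hence
\[
s_{\psi_2}(a)\ge(x_*-C\eta)\,t-C\eta D(a)^2 .
\]
The root has at most $\Delta$ children. By \eqref{eq:psi2} and the first part of Lemma~\ref{lem:kink}, the right side of \eqref{eq:tele} for $\psi_2$ is at most $(1+\rho)\Delta x_*$. With Lemma~\ref{lem:D}, this gives
\[
(x_*-C\eta)\,t\,(N-1)\le\Delta x_*+C\eta .
\]
So $N\le(1+C\eta)\Delta/t$, and $\chi_u=m_uN$.
\end{proof}

\subsection{A potential for integer degrees (Proof of Lemma~\ref{lem:kink})}\label{sec:kink}

Let $g(x):=x\psi_1(x)/(1+x)$. We claim that, for every integer $j$ and every finite family $x_b\ge0$,
\begin{equation}\label{eq:kink}
\sum_bg(x_b)\le jx_*-1+z_*^{-j}\prod_b(1+x_b).
\end{equation}
If some $x_b=x$ exceeds $x_*$, replace it by the two numbers $x_*$ and $x'$, where $1+x'=(1+x)/z_*$. The product is unchanged, and
\[
g(x)=x_*+\frac{x'}{1+x'}\le g(x_*)+g(x').
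\]
After finitely many replacements, all $x_b$ lie in $[0,x_*]$, where $g(x)=x$. Both sides of \eqref{eq:kink} are now affine in each $x_b$, so it suffices to check $x_b\in\{0,x_*\}$. If exactly $i$ of the numbers equal $x_*$, the claim reads $1+(i-j)x_*\le(1+x_*)^{i-j}$. This is Bernoulli's inequality, valid because $i-j$ is an integer.

For the inputs under child $i$, we have $\prod_b(1+x_b)=x_*z_*^d/r_i$. Taking $j=d$ and $j=d-1$ in \eqref{eq:kink} gives
\[
\sum_bg(x_b)\le\frac{x_*}{r_i}\min\{1+r_i,\,z_*\}.
\]
Multiplying by $r_i/(1+r_i)$ proves the first statement.

For the second, note that $x_a=x_*\prod_{i=1}^d\frac{z_*}{1+r_i}$, so $\psi_1(x_a)\ge1+x_*\prod_i\theta_i$. Numbers $\theta_i\in[0,1]$ satisfy $\sum_{i=1}^d\theta_i\le d-1+\prod_i\theta_i$. Since $(d-1)x_*=1$, this gives $x_*\sum_i\theta_i\le\psi_1(x_a)$. \qed

\subsection{Rounding the corner (Proof of Lemma~\ref{lem:smooth})}\label{sec:smooth}

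Write $D=D(a)$. Lemma~\ref{lem:kink} gives $\sum_bp(a,b)\le z_*$, and with \eqref{eq:psi2} it gives $s_{\psi_2}(a)\ge-C\rho$. This settles the case $D\ge\eta$.

Let $D<\eta$. Then $a$ is regular and $p(a,b)\ge c$. Put $h_b:=x_b-x_*$, and let $h^+$ and $h^-$ be the largest positive part and the largest negative part of the $h_b$. Then $D=\max\{h^+,h^-\}$. Put $m:=\min\{h^+,h^-\}$.

\paragraph{Affine potentials.}
We claim that, for $\psi(x)=1$ and for $\psi(x)=1+x$,
\begin{equation}\label{eq:affine}
s_\psi(a)\ge-C(mD+D^3).
\end{equation}
In both cases $s_\psi(a)$ is a smooth function of the vector $h$ and vanishes at $h=0$. By symmetry, its gradient at $0$ is a multiple of the all-ones vector. Along the diagonal $x_b\equiv x$ at $x_*$, each $r_i$ has derivative $-1$. So $x_a$ has derivative $1$, and $\sum_bp(a,b)$ has derivative $0$. Thus the gradient vanishes, and $s_\psi(a)=Q_\psi(h)+O(D^3)$ for a quadratic form $Q_\psi$.

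If all $h_b\le0$, then $x_a\le x_*$, and $\psi_1(x)=1+x$ at all the points involved. If all $h_b\ge0$, then $x_a\ge x_*$, and $\psi_1=z_*$ at all the points involved. By Lemma~\ref{lem:kink}, each of the two forms is therefore nonnegative on one of these two orthants. Since $Q_\psi(-h)=Q_\psi(h)$, it is nonnegative on both. Splitting $h$ into its positive and negative parts leaves only the cross term, so $Q_\psi(h)\ge-Ch^+h^-=-CmD$. This proves \eqref{eq:affine}.

\paragraph{Comparison with the tangent.}
Let $T$ be the tangent line to $\psi_2$ at $x_a$. Write $T(x)=\theta(1+x)+\theta'$. Then $\theta\in[0,1]$ and $\theta'\le C$. Also $\theta'=T(-1)\ge\psi_2(-1)=0$, by concavity. The function $B:=T-\psi_2$ is convex and nonnegative, and it vanishes at $x_a$. By \eqref{eq:affine},
\[
s_{\psi_2}(a)=s_T(a)+\sum_bp(a,b)B(x_b)\ge-C(mD+D^3)+c\max_bB(x_b).
\]
If $m\le\eta D$, this is at least $-C\eta D^2$.

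If $m>\eta D$, both points $x_*\pm m$ lie between two of the inputs. By convexity,
\[
2\max_bB(x_b)\ge B(x_*+m)+B(x_*-m)-2B(x_*)=\Theta(m)\ge\frac m2\min\Big\{1,\frac m\rho\Big\}\ge\frac{mD}{2\eta}.
\]
For small $\eta$ this absorbs the term $CmD$. The remaining term is $CD^3\le C\eta D^2$. \qed

\section{Irregular vertices carry little influence}\label{sec:irregular}

In this section we prove Lemma~\ref{lem:irregular}. We work in $T(H,u)$, with $\delta\le t\le t_*$.

Call a node \emph{intact} if it has $d$ children ($\Delta$ for the root), each child has $d$ children, and the vertices carried by the node and its children have degree $\Delta$ in $H$. At an intact node, and at each of its children, the neighbors in the tree correspond exactly to the neighbors in $H$. So the \emph{uniform descent}, which always moves to a uniformly random child, coincides with the non-backtracking random walk in $H$ until it meets a node that is not intact.

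Let $\phi_j(a)$ be the probability that one of the first $j$ nodes of the uniform descent from $a$ is not intact. Thus $\phi_0=0$. If $a$ is intact, $\phi_{j+1}(a)$ is the average of $\phi_j$ over the successors of $a$. Otherwise $\phi_{j+1}(a)=1$.

\subsection{Marginals at regular places (Proof of part (a))}

Let $F(\ell)$ be the value of $\ell_a$ at a regular node with $t=\delta=0$ and all $\ell_b=\ell$. The function $F$ is increasing and fixes $\ell_*$. Put $\xi_0:=\log(1+\e\lambda_c)$, which bounds every $\ell_a$. By \eqref{eq:scale} and Lemma~\ref{lem:LL}, we have $F(\ell)\le\ell$ and $F'(\ell)\le1$ for $\ell\ge\ell_*$, and
\[
F(\ell)\le\ell-c(\ell-\ell_*)^3\qquad\text{on }[\ell_*,\xi_0].
\]
So the iterates $\xi_{j+1}:=F(\xi_j)$ satisfy $0\le\xi_j-\ell_*\le Cj^{-1/2}$ for $j\ge1$.

The function $y\mapsto\log(1+\lambda_c\e^{-y})$ is convex. By Jensen's inequality, a regular node satisfies
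\[
\ell_a\le F\Big(d^{-2}\sum_b\ell_b\Big)+t+d\delta\le F\Big(d^{-2}\sum_b\ell_b\Big)+\Delta t .
\]
Induction on $j$ now gives $\ell_a\le\xi_j+j\Delta t+\xi_0\phi_j(a)$ for every non-root node $a$.

Suppose that the root is intact. If $t=\delta=0$ and all its successors had $\ell_b=\ell_*$, its ratio would be $\lambda_cz_*^{-\Delta}=1/d$, giving $m_u=1/\Delta$. The recursion is monotone and Lipschitz, so
\[
\Delta m_u\le1+C\big(k^{-1/2}+kt+\phi_{k+1}(o)\big).
\]
This bound is trivial if the root is not intact. Also $kt\le k^{-1/2}$.

It remains to show $\phi_{k+1}(o)\le C\beta_k(u;H)$. Let $a$ be the first node of the descent that is not intact. Then $u_a$ or one of its children either has degree other than $\Delta$, or has a deleted neighbor other than its parent. Every deleted vertex lies on the branch, or is adjacent to the branch vertex of which it was a child. In each case the walk can be continued to a bad walk by at most three non-backtracking steps. The continuation has probability at least $\Delta^{-3}$, which proves the claim. \qed

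\subsection{The weight of irregular vertices (Proof of part (b))}

By \eqref{eq:infl}, it suffices to show
\begin{equation}\label{eq:goal}
\sum_aW(a)\beta_k(u_a;H)\le Ct^{-7/8}.
\end{equation}

\paragraph{Step 1: the nodes that are not intact have total weight $O(1)$.}
For non-root nodes that are not regular, this is Lemma~\ref{lem:D}. Let $a$ be regular but not intact. Then some child of $a$ carries a vertex $v$ of degree greater than $\Delta$ in $H$, and exactly $\Delta$ neighbors of $v$ survive in the graph of $a$.

Let $a'$ be the node whose vertex was the last neighbor of $v$ to be deleted on the way to $a$. It is a proper ancestor of $a$, or an earlier sibling of $a$ or of an ancestor of $a$. The vertex $v$ is carried by a child of $a'$, and that child has $\Delta=d+1$ children. So $a'$ is the root or is not regular. Charge $a$ to the pair $(a',v)$. There are at most $\Delta$ choices of $v$ for each $a'$.

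The nodes charged to a fixed pair form an antichain, because below such a node $a$ the neighbor $u_a$ of $v$ has been deleted later than $u_{a'}$. They lie in the subtrees of $a'$ and its siblings. By \eqref{eq:antichain}, their total weight is at most $Cn(a')W(a')$, where $n(a')$ is the number of nodes with the same parent as $a'$ and $n(o):=1$. Here we used that siblings have comparable weights.

Now sum over the non-regular $a'$, grouping them by their grandparent $a''$. If $a''$ is regular, then $n(a')=d$, and these terms sum to $O(1)$ by Lemma~\ref{lem:D}. Otherwise $a''$ is the root or is not regular. A child of $a''$ with $j$ children has ratio at most $\lambda\e^{-cj}$. So the successors of $a''$ contribute at most $CW(a'')\sup_jj^2\e^{-cj}$ in total. These terms also sum to $O(1)$ by Lemma~\ref{lem:D}.

\paragraph{Step 2: descending walks.}
Let $\Phi_j:=\sum_{a\ne o}W(a)\phi_j(a)$. At an intact non-root node, $p(a,b)\ge d^{-2}-C(D(a)+\delta)$. Hence
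\[
W(a)\phi_{j+1}(a)\le\sum_bW(b)\phi_j(b)+CW(a)(D(a)+\delta).
\]
We have $N\le C/t$ by \eqref{eq:N}. So $\delta N\le C$, and $\sum_{a\ne o}W(a)D(a)\le Ct^{-1/2}$ by Lemma~\ref{lem:D} and Cauchy--Schwarz. With Step 1, this gives $\Phi_{j+1}\le\Phi_j+Ct^{-1/2}$. Therefore
\begin{equation}\label{eq:Phi}
\Phi_j\le Cjt^{-1/2}.
\end{equation}

\paragraph{Step 3: walks in all directions.}
Let $i\ge1$ and $j:=k+2i+3$. Let $a$ be a node of depth greater than $2i$, and let $a^\circ$ be its ancestor $2i$ levels higher. We claim that
\begin{equation}\label{eq:updown}
\beta_k(u_a;H)\le d^{-2i}+Cd^{4i}\phi_j(a^\circ).
\end{equation}
We may assume that $a^\circ$ and all nodes at most $2i$ levels below it are intact, since otherwise $\phi_j(a^\circ)\ge d^{-2i}$.

The non-backtracking walk from $u_a$ climbs the branch all the way to $a^\circ$ with probability at most $d^{-2i}$. Otherwise, unless it ends on the branch and is not bad, it leaves the branch at some tree vertex $z$ by moving to a child $z'$. From there it follows a uniform descent. Condition on $z'$. The descent from $a^\circ$ passes through $z'$ with probability at least $d^{-2i-1}$. So the descent from $z'$ meets a non-intact node within $2k+3+2i$ steps with probability at most
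\[
\pi:=d^{2i+1}\phi_j(a^\circ).
\]
If it meets no such node, the walk can be bad only by hitting, in $H$, the segment of the branch between $z$ and $a$. From the first hit, continue along the segment to the vertex of $z$. This continuation is non-backtracking, has at most $2i$ steps, and has probability at least $d^{-2i}$. The extended walk returns to the vertex of $z$, which a descent through intact nodes cannot do. So the extended walk meets a non-intact node, and the probability of hitting the segment is at most $d^{2i}\pi$. This proves \eqref{eq:updown}.

Choose $i$ minimal with $d^{2i}\ge t^{-1/8}$. Then $j\le Ct^{-1/8}$. By \eqref{eq:antichain}, the nodes of depth at most $2i$ have total weight $O(i)$, and the nodes $a$ with a given $a^\circ$ have total weight at most $CW(a^\circ)$. By \eqref{eq:Phi} and \eqref{eq:updown}, the sum in \eqref{eq:goal} is at most
\[
Ci+d^{-2i}N+Cd^{4i}jt^{-1/2}\le Ct^{-7/8}.
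\]
This proves part (b). \qed

\subsection{Deleting a vertex (Proof of part (c))}

We count the pairs $(w,P)$ with $P\in\mathcal P_k(u;H-w)\setminus\mathcal P_k(u;H)$. Such a path contains a neighbor of $w$. Let $v$ be the first one, and suppose it is reached after $j\ge1$ steps.

The earlier vertices have degree $\Delta$ in $H$, so there are at most $\Delta d^{j-1}$ choices for the path up to $v$. The vertex $v$ has degree $\Delta+1$ in $H$, so there are at most $\Delta+1$ choices for $w$. There are then at most $d^{2k+3-j}$ choices for the rest of the path. Summing over $j$ and dividing by $\Delta d^{2k+2}$ gives the bound $(\Delta+1)(2k+3)$. \qed

\section{Rapid mixing of the Glauber dynamics}\label{sec:dynamics}

We work in continuous time, with a rate-one clock at each vertex. Suppose that a monotone coupling of the chains from the two extreme states has coalesced by time $T$, except with probability $\eps$. By Markov's inequality, the clocks ring at most $2nT$ times by then with probability at least $1/2$. So the discrete chain has coalesced after $\lceil2nT\rceil$ steps, except with probability $2\eps$.

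\subsection{Chains on one side and proof of Theorem~\ref{thm:sampler}}

We consider two ways to update a vertex $u$ in a configuration on $L$. The first is the Glauber update for $\nu$. The second is the \emph{star update}: resample the neighbors of $u$ under $\mu$, then resample $u$, and keep only the configuration on $L$.

A star update empties an occupied $u$ with probability $\frac1{1+\lambda}$. It fills an empty $u$ with probability $\frac\lambda{1+\lambda}(1+\lambda)^{-F_u}$, where $F_u\le\Delta$ counts the neighbors of $u$ that have no occupied neighbor. Both kinds of update are monotone and reversible for $\nu$, and both flip $u$ with probability at least $c$.

\begin{lemma}\label{lem:oneside}
For either update, the monotone coupling of the chains from the full and the empty configuration has coalesced by time $T$, except with probability $2n^2\e^{-cT/K}$.
\end{lemma}

\begin{proof}
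Let $P_\tau$ be the semigroup, and let $f:=P_\tau M$, which is increasing. Let $S\subseteq L$ contain each vertex independently with probability $\eps$. Put $\nu^S:=\nu(\cdot\mid\sigma_S=1)$ and $\Psi(\eps,\tau):=\E_S\,\nu^S[f]$.

Updates outside $S$ preserve $\nu^S$, and an update at $u\in S$ empties $u$ with probability at least $c$. Hence
\[
\partial_\tau\Psi\le-c\,\E_S\sum_{u\in S}\nu^S[\nabla_uf]=-\frac{c\eps}{1-\eps}\E_S\sum_{u\notin S}\nu^{S+u}[\nabla_uf]\le-\frac{c\eps}{1-\eps}\E_S\sum_{u\notin S}\nu^{S}[\nabla_uf].
\]
The last step uses that $\nabla_uf$ does not depend on $\sigma_u$ and that conditional marginals are at least $c$. Theorem~\ref{thm:cov}, applied to $G$ with $S$ and its neighbors deleted, gives
\[
\partial_\eps\Psi=\frac1{1-\eps}\E_S\sum_{u\notin S}\frac{\Cov_{\nu^S}(f,\sigma_u)}{\nu^S[\sigma_u]}\le\frac{CK}{1-\eps}\E_S\sum_{u\notin S}\nu^S[\nabla_uf].
\]
So $\partial_\tau\Psi+(c\eps/K)\,\partial_\eps\Psi\le0$, and $\tau\mapsto\Psi(\e^{-c(T-\tau)/K},\tau)$ is nonincreasing on $[0,T]$. Therefore
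\[
P_TM(\mathbf 1)=\Psi(1,T)\le\Psi(\e^{-cT/K},0)\le\nu[M]+n^2\e^{-cT/K}.
\]
Pinning $S$ to $0$ gives $P_TM(\mathbf 0)\ge\nu[M]-n^2\e^{-cT/K}$ in the same way. The difference of the two expectations bounds the probability that the coupled chains differ.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sampler}]
The mixing bound follows from Lemma~\ref{lem:oneside}. As in~\cite{CLY23}, store for each right vertex its number of occupied neighbors, so that a step takes time $O(\Delta)$. At the end, sample the right vertices independently given the left side.
\end{proof}

\subsection{The spectral gap on both sides}

\begin{proof}[Proof of the relaxation bound in Theorem~\ref{thm:main}]
Let $\gamma$ be the spectral gap in continuous time, so that $\trel=n/\gamma$. We may assume $\gamma\le1/2$.

There is an increasing eigenfunction $f$ for $\gamma$, by the following standard argument~\cite{Nac03}. Increasing functions span all functions, so one of them has a nonzero projection on the eigenspace. After centering, this projection is the limit of its evolution at time $\tau$ multiplied by $\e^{\gamma\tau}$, and the evolution is increasing.

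For $u\in L$ and $v\in R$, put $b_u:=\Cov_\mu(f,\sigma_u)$ and $b_v:=-\Cov_\mu(f,\sigma_v)$. For any vertex $y$, put
\[
e_y:=\frac1{1+\lambda}\E_\mu\big[\sigma_y\,|f(\sigma)-f(\sigma-y)|\big].
\]
This is the Dirichlet form of $f$ against $\sigma_y$ for $y\in L$, and against $-\sigma_y$ for $y\in R$. Hence $e_y=\gamma b_y$.

The function $g:=\E[f\mid\sigma_L]$ is increasing. If $\sigma_u=0$, then $\nabla_ug$ is the conditional mean, given $\sigma_L$, of the change in $f$ when we empty the neighbors of $u$ and then fill $u$. Make these changes one at a time. Each intermediate configuration has probability within a factor $C$ of $\mu(\sigma)$ and arises from at most $2^\Delta$ choices of $\sigma$. So
\[
\E[\nabla_ug]\le C\,\E[(1-\sigma_u)\nabla_ug]\le C\Big(e_u+\sum_{v\sim u}e_v\Big).
\]
Theorem~\ref{thm:cov} for $g$ now gives
\begin{equation}\label{eq:gap}
\sum_{u\in L}b_u\le CK\gamma\Big(\sum_{u\in L}b_u+\sum_{v\in R}\deg(v)\,b_v\Big).
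\end{equation}

We next remove the degrees. Let $v$ have neighbors $u_1,\dots,u_r$, and let $A_j$ be the event that $u_1,\dots,u_j$ are all empty. The law of total covariance gives $b_v=e_v-\frac\lambda{1+\lambda}\Cov(g,\mathbf 1_{A_r})$. By telescoping and \eqref{eq:fkg},
\begin{align*}
-\Cov(g,\mathbf 1_{A_r})&=\Pr[A_r]\sum_{j=1}^r\frac{\Cov(g,\sigma_{u_j}\mid A_{j-1})}{\Pr[A_j\mid A_{j-1}]}\\
&\le\sum_{j=1}^r\Pr[A_r\mid A_j]\,b_{u_j}\le\sum_{j=1}^r(1-c)^{r-j}b_{u_j}.
\end{align*}
Summing over the $r$ cyclic shifts of the order gives
\[
(1-\gamma)\deg(v)\,b_v\le C\sum_{u\sim v}b_u .
\]
So the right side of \eqref{eq:gap} is at most $CK\gamma\sum_ub_u$.

If $\sum_ub_u=0$, then $(1-\gamma)b_v\le0$ for every $v\in R$. All the $e_y$ would then vanish and $f$ would be constant, which is impossible. Hence $\gamma\ge c/K$.
\end{proof}

\subsection{Comparison between the one-sided and two-sided chains}

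\begin{proof}[Proof of the mixing bound in Theorem~\ref{thm:main}]
A \emph{schedule} keeps some of the clock rings and discards the others. It may depend on the clocks and on extra randomness, but not on the spins.

Suppose that, from either extreme state, some schedule gives a law within $1/(16n)$ of $\mu$ at time $\tau$. Apply Lemma~\ref{lem:censor} to the increasing function $\sum_{u\in L}\sigma_u-\sum_{v\in R}\sigma_v$, whose range has length at most $n$. It shows that the two uncensored chains have coalesced by time $\tau$, except with probability $1/8$. So it suffices to find such a schedule with
\[
\tau=O(K\log n\cdot\min\{\Delta_R,\log n\}).
\]
Below, each failure event has probability at most $1/(100n)$ once the constants are large enough.

Let $\Delta':=\lceil C_1\log n\rceil$ for a large constant $C_1$. Call a right vertex \emph{heavy} if its degree exceeds $\Delta'$, and let $G'$ be $G$ without the heavy vertices. The right degrees of $G'$ are at most $\bar\Delta:=\min\{\Delta',\Delta_R\}$. Under $\mu$, each heavy vertex is occupied with probability at most $(1-c)^{\Delta'}$. So the hardcore distribution of $G'$ is within $n(1-c)^{\Delta'}$ of $\mu$.

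\paragraph{Emptying the heavy vertices.}
Skip this stage if there are none. Choose $\Delta'$ neighbors of each heavy vertex. Color $L$ greedily with $\Delta\Delta'+1$ colors so that the chosen neighbors of each heavy vertex have distinct colors. For each color in turn, update all of $R$ and then all vertices of that color. Finally update $R$ once more.

Given the earlier rounds, a left vertex becomes occupied in its own round with probability at least $\lambda(1+\lambda)^{-\Delta-1}$. So every heavy vertex ends with an occupied neighbor, and is therefore empty, except with probability $n(1-c)^{\Delta'}$. Each round takes time $O(\log n)$, so this stage takes time $O(\log^2n)$. This is within the budget, because $\Delta_R>\Delta'$ in this case. Discard all later rings of heavy vertices. The remaining updates are Glauber updates for $G'$.

\paragraph{Simulating the star updates.}
Independently of the clocks, generate the vertices $u_1,u_2,\dots$ that the one-sided chain for $G'$ updates up to time $T=CK\log n$. Say that two of these updates \emph{interfere} if their vertices coincide or have a common neighbor in $G'$.

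Start update $j$ once all earlier updates that interfere with it have ended. Keep the next ring of each neighbor of $u_j$ in $G'$, one neighbor after another, and then the next ring of $u_j$. Updates that do not interfere commute. So the configuration on $L$ at the end has the law of the star chain at time $T$. After one more update of the right side of $G'$, Lemma~\ref{lem:oneside} shows that the law is within $1/(100n)$ of the hardcore distribution of $G'$.

The duration of this stage is the total duration of some increasing sequence of updates in which consecutive updates interfere. The expected number of such sequences of length $m$ is at most $n(\Delta\bar\Delta+1)^mT^m/m!$. Given the past, each update lasts for a sum of at most $\Delta+1$ independent exponential times of mean one. Therefore the duration $Z$ satisfies
\[
\E\,\e^{Z/2}\le n\sum_{m\ge0}\frac{\big(2^{\Delta+1}(\Delta\bar\Delta+1)T\big)^m}{m!}=n\,\e^{O(\bar\Delta T)}.
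\]
By Markov's inequality, $Z=O(\bar\Delta K\log n)$ except with probability $1/(100n)$. This completes the proof.
\end{proof}

\end{document}
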